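\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mz}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumprime}{\sideset{}{'}\sum}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}

\begin{document}

\title{Sharper large sieve inequalities for quartic Dirichlet characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

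\begin{abstract}
We prove a large sieve inequality with constant
$(QM)^{\eps}\min\{Q+Q^{1/2}M,\ M+Q^{9/8}M^{1/4}\}$ for sums of length $M$ and primitive quartic Dirichlet characters of conductor at most $Q$ with primitive square. This extends the range in which the optimal constant is known from $M\le Q^{7/17}$ to $M\le Q^{1/2}$. The first bound comes from an inequality for quartic symbols with rational denominators which is optimal in all ranges.
\end{abstract}

\maketitle

\section{Introduction}

The large sieve, which goes back to J. V. Linnik \cite{Lin}, measures how close a family of characters comes to being orthogonal. For characters of a fixed order, the model result is the inequality of D. R. Heath-Brown \cite[Theorem 1]{HB1},
\begin{equation}\label{HB}
\sumstar_{m\le M}\Big|\sumstar_{n\le N}a_n\leg nm\Big|^2\ll_\eps (MN)^\eps(M+N)\sum_n|a_n|^2,
\end{equation}
in which $m$ and $n$ are odd and square-free. Heath-Brown \cite{HB2} went on to treat the cubic residue symbol. For the quartic symbol, P. Gao and L. Zhao \cite[Theorem 1.1]{GZ1} obtained
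\begin{equation}\label{GZsymbol}
\sumstar_{\cN(m)\le M}\Big|\sumstar_{\cN(n)\le N}a_n\leg nm_4\Big|^2\ll_\eps (MN)^\eps\big(M+N+(MN)^{3/4}\big)\sum_n|a_n|^2,
\end{equation}
where $m,n\in\mz[i]$ are primary and square-free and $\cN$ is the norm. V. Blomer, L. Goldmakher and B. Louvel \cite{BGL} lowered the exponent $3/4$ to $2/3$. Recently A. de Faveri \cite{dF} replaced the last term by $M^{3/4}N^{1/2}+M^{1/2}N^{3/4}$, which is best possible by his work with A. Dunn and J. Hoffstein \cite{DDH}.

Much less is known for Dirichlet characters, whose study was begun in the cubic case by S. Baier and M. P. Young \cite{BY}. Let $\cF(Q)$ be the set of primitive Dirichlet characters $\chi$ of order four and conductor at most $Q$ whose component at every odd prime factor of the conductor has order four. For odd conductors, the last condition says that $\chi^2$ is primitive. Let $B(Q,M)$ be the least constant such that
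\[
\sum_{\chi\in\cF(Q)}\Big|\sumstar_{m\le M}a_m\chi(m)\Big|^2\le B(Q,M)\sum_m|a_m|^2
\]
for all complex $a_m$, where $m$ runs over square-free positive integers. The purpose of \eqref{GZsymbol} in \cite{GZ1} was to prove the bound \cite[Theorem 1.2]{GZ1}
\begin{equation}\label{old1}
B(Q,M)\ll(QM)^\eps\min\big\{Q^{\frac74}+M,\ Q^{\frac{11}8}+Q^{\frac12}M,\ Q^{\frac54}+Q^{\frac23}M,\ Q+Q^{\frac12}M+M^{\frac{17}7}\big\}.
\end{equation}
Using the quadratic large sieve in $\mz[i]$, the same authors later showed \cite{GZ2} that
\begin{equation}\label{old2}
B(Q,M)\ll(QM)^\eps\min\big\{Q^{\frac32}+M,\ Q^{\frac54}+Q^{\frac12}M,\ Q^{\frac76}+Q^{\frac23}M,\ Q+Q^{\frac13}M^{\frac53}+M^{\frac73}\big\}.
\end{equation}
(The theorem in \cite{GZ1} is worded for all primitive characters of order four, but the parametrization used in its proof describes the family $\cF(Q)$. The restriction is explicit in \cite{GZ2}.) One expects $B(Q,M)\ll(QM)^\eps(Q+M)$. The bounds above give this when $M\le Q^{7/17}$ or $M\ge Q^{3/2}$.

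We improve on both \eqref{old1} and \eqref{old2}. Our first theorem concerns quartic symbols with a rational denominator.

\begin{theorem}\label{thm1}
Let $Q,M\ge1$ and $\eps>0$. For arbitrary complex numbers $a_m$,
\begin{equation}\label{main1}
\sum_{\substack{n\in\mz[i]\\0<\cN(n)\le Q}}\Big|\sumstar_{\substack{m\le M\\ (m,2)=1}}a_m\leg nm_4\Big|^2\ll_\eps(QM)^\eps\big(Q+Q^{1/2}M\big)\sum_m|a_m|^2,
\end{equation}
where $m$ runs over square-free positive rational integers.
\end{theorem}

Apart from the factor $(QM)^\eps$, this is best possible for all $Q$ and $M$. A sequence supported on $m=1$ shows that the term $Q$ is needed. If all $a_m$ equal $1$, the inner sum is $\gg M$ whenever $n$ is $1$ or a rational prime, so the term $Q^{1/2}M$ is needed too. Our second theorem concerns Dirichlet characters.

\begin{theorem}\label{thm2}
For $Q,M\ge1$ and $\eps>0$,
\begin{equation}\label{main2}
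B(Q,M)\ll_\eps(QM)^\eps\min\big\{Q+Q^{1/2}M,\ M+Q^{9/8}M^{1/4}\big\}.
\end{equation}
In particular $B(Q,M)\ll_\eps Q^{1+\eps}$ for $M\le Q^{1/2}$.
\end{theorem}

The bound \eqref{main2} implies each of the eight bounds in \eqref{old1} and \eqref{old2}. The length $M=Q^{1/2}$ is the one that occurs in the second moment of $L(1/2,\chi)$, and there the previous exponent of $Q$ was $7/6$. We do not reach the expected bound in the range $Q^{1/2}<M<Q^{3/2}$. The largest remaining loss is a factor $Q^{3/8}$, at $M=Q$. If quadratic components are allowed, we obtain the following.

\begin{corollary}\label{cor}
If $\cF(Q)$ is replaced by the set of all primitive characters of conductor at most $Q$ and order dividing four, then the corresponding constant is $\ll_\eps(QM)^\eps(Q+Q^{2/3}M)$.
\end{corollary}

Theorem \ref{thm1} rests on the fact that, for rational $m$, the symbol $\leg{a+bi}m_4$ is a function of the point $(a:b)$ on the projective line modulo $m$. Young \cite{You} proved an optimal large sieve for rationals ordered by height, which suggests the constant $Q+M^2$ for the space of all such functions. We single out the quartic symbol in this space by an amplifier, in the manner of W. Duke, J. Friedlander and H. Iwaniec \cite{DFI}. This calls for a version of Young's inequality twisted by a family of characters.

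We prove that version by Young's recursion, which alternates Poisson summation with divisor switching and cancels a main term at each step. These ideas have their origins in \cite{HB1} and \cite{CIS}. The twists couple the variables, and we regroup them after Cauchy's inequality much as de Faveri \cite{dF} does with root numbers. The new ingredients are a pair of twisted norms which the two steps exchange, and an amplifier that factors at every scale. The second bound in \eqref{main2} is simpler. It follows from the bound $Q^{3/2}+M$ of \cite{GZ2} by lengthening the sum over $m$ as in \cite[Lemma 9]{HB1}, but with fourth powers in place of primes.

\subsection{Notations}
We write $e(x)=\exp(2\pi ix)$ and $\psi(c)=c\prod_{p\mid c}(1+1/p)$. The Gauss sum of a Dirichlet character $\chi$ is $\tau(\chi)$, and $\one_S$ is $1$ or $0$ according as $S$ holds or not. The value of $\eps$ may change from line to line. By duality we mean the equality of the norms of a linear map and its adjoint.

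\section{Preliminaries}

\subsection{The quartic symbol}
The following facts are in \cite[Chapter 9]{IR}. An element of $\mz[i]$ is primary if it is $\equiv1\bmod(1+i)^3$. For coprime primary $a$ and $b$,
\begin{equation}\label{recip}
\leg ab_4=\leg ba_4(-1)^{\frac{\cN(a)-1}4\cdot\frac{\cN(b)-1}4},\qquad \leg{\bar a}{\bar b}_4=\overline{\leg ab_4}.
\end{equation}
If $m$ is an odd positive integer, then $\leg rm_4=1$ for all $r\in\mz$ coprime to $m$. Moreover, for primary $n$,
\begin{equation}\label{recip2}
\leg nm_4=\leg{\pm m}n_4,\qquad\text{where }\pm m\equiv1\bmod4.
\end{equation}
We shall use the quadratic large sieve in $\mz[i]$, due to K. Onodera \cite{Ono} (see also \cite{GL}). It states that, with $a$ and $b$ primary and square-free,
\begin{equation}\label{Ono}
\sumstar_{\cN(a)\le M}\Big|\sumstar_{\cN(b)\le N}w_b\leg ab_4^2\Big|^2\ll_\eps(MN)^\eps(M+N)\sum_b|w_b|^2.
\end{equation}

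\subsection{Primitive quartic Dirichlet characters}\label{sec:chars}
A sum $\sum'$ runs over primary square-free $n\in\mz[i]$ with no rational prime divisor. For such $n$, the map $\chi_n(m)=\leg mn_4$ is a primitive Dirichlet character modulo $\cN(n)$, and $\chi_{\bar n}=\overline{\chi}_n$. A character of order four modulo a power of an odd prime $p$ is induced by $\chi_\pi$ for a primary prime $\pi$ of norm $p$. Hence every primitive character of order dividing four has the form $\chi^{(2)}\chi_n\leg\cdot d$. Here the conductor of $\chi^{(2)}$ divides $16$, and $d\cN(n)$ is square-free and equals the odd part of the conductor. The members of $\cF(Q)$ have $d=1$.

\subsection{Functions on the projective line}
By a \emph{lattice} we mean a subgroup $\Lambda$ of finite index in $\mz[i]$, together with a positive definite real quadratic form $H$ on $\mathbb C$ whose Gram matrix in a basis of $\Lambda$ has determinant $1$. The basic example is $\mz[i]$ with $H=\cN$. A subgroup of index $g$ in $\Lambda$ is regarded as a lattice with the form $H/g$. We write $\det(y,y')$ for the determinant in a basis of $\Lambda$, so that
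\begin{equation}\label{hadamard}
|\det(y,y')|^2\le H(y)H(y').
\end{equation}
A sum $\sum^\flat$ runs over primitive vectors of the lattice.

Let $\PP_c=\PP_c(\Lambda)$ be the set of subgroups $L\subset\Lambda$ with $\Lambda/L$ cyclic of order $c$. This is the projective line over $\mz/c\mz$, and it has $\psi(c)$ elements. A primitive vector $y$ lies in exactly one of them, namely $\mz y+c\Lambda$. For $d\mid c$, the map $L\mapsto L+d\Lambda$ sends $L$ to the only member of $\PP_d$ containing it, and its fibres have equal size.

Give $\PP_c$ the uniform probability measure. Let $\cH_c=\cH_c(\Lambda)$ be the space of functions on $\PP_c$ which sum to zero on each fibre of $\PP_c\to\PP_{c/p}$, for every prime $p\mid c$. By the Chinese remainder theorem, $L^2(\PP_m)$ is the orthogonal sum of the lifts of the $\cH_c$ with $c\mid m$. For $f\in\cH_c$ and $y\in\Lambda$ put
\[
f(y)=\sum_{L\in\PP_c,\ y\in L}f(L).
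\]
If $p\mid c$, then $py\in L$ if and only if $y\in L+(c/p)\Lambda$. Therefore
\begin{equation}\label{homog}
f(ry)=\one_{(r,c)=1}f(y)\qquad(r\in\mz).
\end{equation}
Define $E_c(y)\in\cH_c$ by $\langle f,E_c(y)\rangle=f(y)$. It is a real-valued function, and for primitive $y,y'$ the orthogonal decomposition above gives
\begin{equation}\label{orth}
\sum_{c\mid m}\langle E_c(y),E_c(y')\rangle=\psi(m)\one_{m\mid\det(y,y')}.
\end{equation}

If $\Lambda'\subset\Lambda$ has index coprime to $c$, then $L\mapsto L\cap\Lambda'$ identifies $\cH_c(\Lambda)$ with $\cH_c(\Lambda')$ and preserves $f(y)$ for $y\in\Lambda'$. We use this identification without comment. For an index dividing $c$ we have the following lemma.

\begin{lemma}\label{restrict}
Let $f\in\cH_{gu}(\Lambda)$ and $\Omega\in\PP_g(\Lambda)$. Define $f^\Omega$ on $\PP_u(\Omega)$ by $f^\Omega(L)=f(L)$ if $L\in\PP_{gu}(\Lambda)$, and $f^\Omega(L)=0$ otherwise. Then $f^\Omega\in\cH_u(\Omega)$ and
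\[
\sum_{\Omega\in\PP_g}\|f^\Omega\|^2\le\psi(g)\|f\|^2.
\]
If $y\in\Omega$ is primitive in $\Lambda$, then $f^\Omega(y)=f(y)$.
\end{lemma}

\begin{proof}
Let $p\mid u$ and $L_0\in\PP_{u/p}(\Omega)$. If $L_0$ contains a member of $\PP_{gu}(\Lambda)$, then $L_0\in\PP_{gu/p}(\Lambda)$, and the members it contains form a complete fibre. So $f^\Omega$ sums to zero over $L\subset L_0$ in every case. Next, $\sum_\Omega\|f^\Omega\|^2=\psi(gu)\psi(u)^{-1}\|f\|^2$, and $\psi(gu)\le\psi(g)\psi(u)$. The last assertion holds because $\mz y+gu\Lambda\subset\Omega$.
\end{proof}

\section{Strategy for the proof of Theorem \ref{thm1}}

Fix $0<\alpha<1$ and $0<\beta\le\alpha/2$. Let $X$ be large and put
\[
V=X^\alpha,\qquad Z=X^\beta.
\]
Let $\cP$ be the set of primes $p\equiv1\bmod8$ in $(Z,2Z]$, and for each of them choose a primary prime $\pi_p$ of norm $p$. For a product $k$ of distinct primes of $\cP$, put
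\[
\pi_k=\prod_{p\mid k}\pi_p,\qquad \xi_k(y)=\leg y{\pi_k}_4\quad(y\in\mz[i]).
\]
On $\mz$, the function $\xi_k$ is an even primitive character modulo $k$.

Let $s\ge0$ be an integer. We always write $P=Z^s$ and assume that $P\le X$. Given a lattice $\Lambda$, let $\cK_s$ be the set of products of $s$ distinct primes of $\cP$ that do not divide $[\mz[i]:\Lambda]$. Then $|\cK_s|\ll P$. Each $k\in\cK_s$ satisfies $P\le k\le2^sP$, and $\Lambda_k=\Lambda\cap\pi_k\mz[i]$ has index $k$ in $\Lambda$.

For $C\ge1$ and $Q>0$, let $\cA_s(C,Q)$ and $\cB_s(C,Q)$ be the least constants such that
\begin{align}
\sum_{c\le C}\Big\|\sum_{k\in\cK_s}\ \sumflat_{\substack{H(y)\le QP\\ \pi_k\mid y}}w_{k,y}\,\xi_k(c)E_c(y)\Big\|^2&\le\cA_s(C,Q)\sum_{k,y}|w_{k,y}|^2,\label{defA}\\
\sum_{k\in\cK_s}\sum_{\substack{c\le C\\(c,k)=1}}\Big\|\sumflat_{H(y)\le Q}w_y\,\xi_k(y)E_c(y)\Big\|^2&\le\cB_s(C,Q)\sum_y|w_y|^2\label{defB}
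\end{align}
for all coefficients $w$. By duality, they are also the least constants such that
\begin{align}
\sum_{k\in\cK_s}\ \sumflat_{\substack{H(y)\le QP\\ \pi_k\mid y}}\Big|\sum_{c\le C}\xi_k(c)f_c(y)\Big|^2&\le\cA_s(C,Q)\sum_c\|f_c\|^2,\label{dualA}\\
\sumflat_{H(y)\le Q}\Big|\sum_{k\in\cK_s}\sum_{\substack{c\le C\\(c,k)=1}}\xi_k(y)f_{k,c}(y)\Big|^2&\le\cB_s(C,Q)\sum_{k,c}\|f_{k,c}\|^2\label{dualB}
\end{align}
for all $f_c,f_{k,c}\in\cH_c$. Both norms increase with $C$ and $Q$, and neither changes if every $\xi_k$ is replaced by its conjugate.

We shall prove the following statements by induction on $j\ge0$:
\begin{align*}
(\mathrm A_j)\qquad&\cA_s(C,Q)\preceq C^2&&\text{if }V^2QP^2\le C^2\le V^j,\\
(\mathrm B_j)\qquad&\cB_s(C,Q)\preceq Q&&\text{if }V^2C^2P^2\le Q\le V^j.
\end{align*}
They are asserted for all $s$, for every fixed $\kappa$, and for all lattices with $\cN\le X^\kappa H$. Here $F\preceq G$ means $F\ll Z^{J}G$, where \emph{the exponent $J$ depends only on $j$}. All other implied constants, and the lower bound for $X$, may depend on $j,\kappa,\alpha,\beta$. Thus powers of $\log X$, and divisor functions of integers of size $X^{O(1)}$, are $\preceq1$. Every lattice met in the proofs is a sublattice of index $X^{O(1)}$, possibly after replacing $H$ by a form $H'\ge X^{-O(1)}H$. So the inductive hypothesis applies to it with a larger $\kappa$. Since $H(y)\ge X^{-\kappa}$ for $y\ne0$, dyadic decompositions of $H(y)$ have $O(\log X)$ parts.

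For $k,k'\in\cK_s$ we use throughout the notation
\begin{equation}\label{kk}
k_0=(k,k'),\quad k=k_0k_1,\quad k'=k_0k_1',\quad \ell=k_1k_1',\quad \xi=\xi_{k_1}\overline\xi_{k_1'},\quad P_1=Z^{s_1},
\end{equation}
where $s_1$ is the number of prime factors of $k_1$. On $\mz$, the function $\xi$ is an even primitive character modulo $\ell\asymp P_1^2$, and $\ell=1$ exactly when $k=k'$. Our first lemma disposes of some coprimality conditions.

\begin{lemma}\label{random}
\textup{(a)} Let $x_i\ge0$ be finitely many numbers. Suppose that to each $i$ are attached disjoint sets $S_i,T_i\subset\cP$ with $|S_i|+|T_i|\le r$. Then there is a set $\cR\subset\cP$ such that the indices with $S_i\subset\cR$ and $T_i\cap\cR=\emptyset$ contribute at least $2^{-r}\sum_ix_i$ to $\sum_ix_i$.

\textup{(b)} For $y\in\mz[i]$ and vectors $v_k$ in a Hilbert space,
\[
\Big\|\sum_{k\in\cK_s}\xi_k(y)v_k\Big\|^2\le\sum_{k,k'\in\cK_s}\xi(y)\langle v_k,v_{k'}\rangle.
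\]
\end{lemma}

\begin{proof}
For (a), average over all subsets $\cR$. For (b), replace those values $\xi_p(y)$ which vanish by independent random signs, and let $\tilde\xi_k$ be the resulting product over $p\mid k$. Then $\tilde\xi_k$ has mean $\xi_k(y)$, and $\tilde\xi_k\overline{\tilde\xi_{k'}}$ has mean $\xi(y)$. The claim follows by convexity.
\end{proof}

The next lemma extends $(\mathrm A_j)$ and $(\mathrm B_j)$ to larger values of $P$. It is the reason for building $k$ from many small primes.

\begin{lemma}\label{split}
\textup{(a)} Assume $(\mathrm B_j)$. If $\max(Q,V^2C^2)\le V^j$, then
\[
\cB_s(C,Q)\preceq Q+PVC(VC+Q^{1/2}).
\]
\textup{(b)} Assume $(\mathrm A_j)$. If $\max(C^2,V^2Q)\le V^j$, $B\ge1$ and $\nu=V(BQ)^{1/2}$, then
\[
\sum_{k\in\cK_s}\ \sumflat_{\substack{H(y)\le QP\\ \pi_k\mid y}}\bigg(\sum_{b\le B}\Big|\sum_{\substack{c\le C\\ b\mid c}}\xi_k(c)f_c(y)\Big|\bigg)^2\preceq(C+\nu)(C+P\nu)\sum_c\|f_c\|^2.
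\]
The same holds with $\overline\xi_k$ in place of $\xi_k$.
\end{lemma}

\begin{proof}
Let $0\le t\le s$, and sort the $k$ by the product $a$ of their $s-t$ smallest prime factors. There are $O(Z^{s-t})$ values of $a$.

Absorbing $\xi_a(y)$ into $w_y$ in \eqref{defB} gives $\cB_s(C,Q)\ll Z^{s-t}\cB_t(C,Q)$. If $VC\le Q^{1/2}$, take the largest $t\le s$ with $Z^tVC\le Q^{1/2}$. Then $Z^{s-t}\le1+ZPVCQ^{-1/2}$ and $\cB_t(C,Q)\preceq Q$. Otherwise take $t=0$ and increase $Q$ to $V^2C^2$. This proves (a).

In \eqref{dualA}, the terms with a given $a$ involve only $c$ coprime to $a$, and vectors $y\in\Lambda_a$ with $H(y)/a\le QZ^t$. They are therefore controlled by the norm $\cA_t(C,Q)$ of $\Lambda_a$. If $VQ^{1/2}\le C$, take the largest $t\le s$ with $Z^tVQ^{1/2}\le C$. Otherwise take $t=0$ and increase $C$ to $VQ^{1/2}$. We obtain
\begin{equation}\label{splitA}
\cA_s(C,Q)\preceq(C+VQ^{1/2})(C+PVQ^{1/2}).
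\end{equation}
Now fix $b\le\min(B,C)$. Only $k$ coprime to $b$ contribute to the sum over multiples of $b$. Sort the $y$ by the member $\Omega$ of $\PP_b$ containing them. Lemma \ref{restrict}, together with \eqref{splitA} for $\Omega$ and the parameters $C/b$ and $Q/b$, gives
\[
\sum_{k,y}\Big|\sum_{b\mid c}\xi_k(c)f_c(y)\Big|^2\preceq\frac{(C+\nu)(C+P\nu)}b\sum_{b\mid c}\|f_c\|^2.
\]
Part (b) follows from $(\sum_b|x_b|)^2\le\sum_bb^{-1}\sum_bb|x_b|^2$ and the divisor bound.
\end{proof}

The two inductive steps are as follows. They are proved in the next two sections.

\begin{lemma}\label{stepA}
For $j\ge1$, the statement $(\mathrm B_{j-1})$ implies $(\mathrm A_j)$.
\end{lemma}

\begin{lemma}\label{stepB}
For $j\ge1$, the statement $(\mathrm A_{j-1})$ implies $(\mathrm B_j)$.
\end{lemma}

Both proofs use the convexity bound for a primitive character $\xi$ modulo $\ell\ge1$, in the form
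\begin{equation}\label{convex}
L(z,\xi)\ll_\eps\begin{cases}\ell^{1/2}(1+|z|),&\Re z=\eps,\\ \ell^{\eps}(1+|z|),&\Re z=1-\eps.\end{cases}
\end{equation}
We take $\eps$ so small that the factors $X^{O(\eps)}$ which arise are at most $Z$.

\section{Proof of Lemma \ref{stepA}}

The proof uses divisor switching. We first evaluate the sum which counts how often a given $\cH_c$ occurs.

\begin{lemma}\label{multiples}
Let $W$ be a fixed smooth function with compact support in $(0,\infty)$, and let $\xi$ be a primitive character modulo $\ell\ge1$. For $c,\ell,x,x^{-1}\le X^{O(1)}$ we have
\[
\sum_{m\equiv0\bmod c}\frac{\xi(m)}{\psi(m)}W\Big(\frac mx\Big)=\one_{\ell=1}\,\rho(c)\int_0^\infty W(u)\frac{\dif u}u+R_c(W,\xi,x),
\]
where $\rho(c)$ depends only on $c$. The term $R_c$ vanishes if $(c,\ell)>1$, and for each fixed $r\ge0$,
\[
\Big(x\frac{\partial}{\partial x}\Big)^rR_c(W,\xi,x)\preceq\min\Big(\frac{\ell^{1/2}}x,\frac1c\Big).
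\]
\end{lemma}

\begin{proof}
Let $\widetilde W$ be the Mellin transform of $W$. Comparing Euler products, we find that the sum equals
\[
\frac1{2\pi i}\int_{(2)}\widetilde W(z-1)\,\frac{\xi(c)}{\psi(c)}\Big(\frac xc\Big)^{z-1}L(z,\xi)\prod_{p\nmid c}\Big(1-\frac{\xi(p)}{(p+1)p^z}\Big)\dif z.
\]
The product converges absolutely for $\Re z>0$. Move the contour to $\Re z=\eps$ or to $\Re z=1-\eps$. The residue at $z=1$ is the main term, and \eqref{convex} gives the two bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stepA}]
Increasing $Q$, we may assume that $C=VPQ^{1/2}$. Put
\[
C_0=QP/C=Q^{1/2}/V,
\]
and note that $QP\le V^{j-2}$. Each $y$ in \eqref{dualA} is divisible by $O(1)$ of the primes $\pi_p$. By Lemma \ref{random}(a), we may restrict \eqref{dualA} to the pairs $(k,y)$ with
\begin{equation}\label{exact}
k=\prod_{p\in\cR,\ \pi_p\mid y}p
\end{equation}
for some fixed $\cR\subset\cP$. We may also restrict to $Y/2<H(y)\le Y$ for some $Y\le QP$. By duality, it suffices to bound the left-hand side of \eqref{defA} when $w$ is supported on such pairs and $\sum|w_{k,y}|^2=1$.

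If $k_1\mid k$ has $s_1$ prime factors, then $(\mathrm B_{j-1})$ for $\Lambda_{k_1}$, with no twist, gives
\begin{equation}\label{small}
\sum_{\substack{c\le C_0\\(c,k_1)=1}}\Big\|\sum_yw_{k,y}E_c(y)\Big\|^2\preceq\frac{QP}{P_1}\sum_y|w_{k,y}|^2.
\end{equation}
Taking $k_1=k$ and using Cauchy's inequality, we see that the terms $c\le C_0$ in \eqref{defA} contribute $\preceq PQ\le C^2$.

Fix a smooth $W\ge0$, supported in $[1,33]$, with $W\ge1$ on $[2,32]$. Every $c\le C$ has a multiple $m=16^rc$ in $[2C,32C]$, and $\xi_k(m)=\xi_k(c)$. So the terms $c>C_0$ contribute
\[
\preceq C\sum_m\frac{W(m/C)}{\psi(m)}\sum_{\substack{c\mid m\\c>C_0}}\Big\|\sum_{k,y}w_{k,y}\xi_k(m)E_c(y)\Big\|^2\le C\sum_{k,y}\sum_{k',y'}w_{k,y}\overline w_{k',y'}K,
\]
by Lemma \ref{random}(b), where
\[
K=\sum_m\frac{\xi(m)}{\psi(m)}W\Big(\frac mC\Big)\sum_{\substack{c\mid m\\c>C_0}}\langle E_c(y),E_c(y')\rangle.
\]
Put $t=|\det(y,y')|$, so that $t\le Y$. If $t=0$, then $y'=\pm y$, and $k'=k$ by \eqref{exact}. In this case $K\ll C$ by \eqref{orth}, so these terms contribute $O(C^2)$.

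Let $t\ge1$, and write $D=[\mz[i]:\Lambda]$. Then
\[
\pm2iDt=\bar yy'-y\bar y'\equiv\bar yy'\bmod\pi_{k_1}.
\]
For $p\mid k_1$ we have $\pi_p\nmid y'$ by \eqref{exact}. We also have $\pi_p\nmid\bar y$, since otherwise $p\mid y$, although $y$ is primitive and $p\nmid D$. The same reasoning applies to $k_1'$. Hence $(t,\ell)=1$, and
\begin{equation}\label{factor}
\xi(t)=\lambda_{k_1}(y)\overline\xi_{k_1'}(y)\cdot\overline{\lambda_{k_1'}(y')\overline\xi_{k_1}(y')},\qquad\text{where }\lambda_k(y)=\xi_k(\bar y)\overline\xi_k(2iD).
\end{equation}

By \eqref{orth}, the expression $K$ without the condition $c>C_0$ equals
\[
\sum_{m\mid t}\xi(m)W\Big(\frac mC\Big)=\xi(t)\sum_{m\mid t}\overline\xi(m)W^\vee\Big(\frac m{t/C}\Big),\qquad W^\vee(u)=W(1/u).
\]
On the right, $m\le t/C\le C_0$. We detect the condition $m\mid t$ there by \eqref{orth}, and apply Lemma \ref{multiples} both to the result and to the terms $c\le C_0$ that were added. As $W$ and $W^\vee$ have the same integral against $\dif u/u$, the main terms cancel. Thus
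\begin{equation}\label{K}
K=\sum_{\substack{c\le C_0\\(c,\ell)=1}}\big(\xi(t)R_c(W^\vee,\overline\xi,t/C)-R_c(W,\xi,C)\big)\langle E_c(y),E_c(y')\rangle.
\end{equation}

Consider first the term $R_c(W,\xi,C)$, which is $\preceq P_1/C$ and does not depend on $y,y'$. Restoring the pairs with $t=0$ costs $\preceq C_0^2$. For given $k_0$ and $k_1$ there are $O(P_1)$ values of $k_1'$, and each $k$ has $O(1)$ factorizations $k_0k_1$. So by Cauchy's inequality and \eqref{small}, the contribution for each $s_1$ is
\[
\preceq C\cdot\frac{P_1}C\cdot P_1\cdot\frac{QP}{P_1}\le QP^2\le C^2.
\]

In the other term of \eqref{K} we must separate $y$ from $y'$. Insert a smooth dyadic partition of unity $\phi(t/T)$, with $\phi$ supported in $[1/2,2]$ and $1\le T\le2Y$. This removes the need for the condition $t\ne0$. Choose coordinates in which $H=u_1^2+u_2^2$, so that $t=|u_1u_2'-u_2u_1'|$. Divide the lines through the origin into $\lceil Y/T\rceil$ equal sectors. If $t\le2T$, the lines through $y$ and $y'$ make an angle $O(T/Y)$, so each sector is paired with only $O(1)$ sectors.

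For one such pair of sectors, rotate the coordinates so that $u_1\ll Y^{1/2}$ and $u_2\ll TY^{-1/2}$ for all the vectors involved. The form
\[
H'=(T/Y)u_1^2+(Y/T)u_2^2
\]
has determinant $1$ and is $O(T)$ on these vectors. The variables $v=(u_1Y^{-1/2},u_2Y^{1/2}/T)$, and likewise $v'$, are bounded, and $t/T=|v_1v_2'-v_2v_1'|$. Multiply by a fixed smooth cut-off in $(v,v')$ and apply Fourier inversion. By Lemma \ref{multiples} this gives
\begin{gather*}
\phi(t/T)R_c(W^\vee,\overline\xi,t/C)=\int_{\mathbb R^4}\Psi_{c,\xi}(\theta,\theta')\,e(\theta\cdot v-\theta'\cdot v')\dif\theta\dif\theta',\\
\Psi_{c,\xi}(\theta,\theta')\preceq\min(P_1C/T,\,1/c)\,(1+|\theta|+|\theta'|)^{-5}.
\end{gather*}
The exponentials do not depend on $c,k,k'$, and we absorb them into the coefficients.

Fix $s_1$ and a range $C'/2<c\le C'$, with $1\le C'\le C_0$. By \eqref{factor} and Cauchy's inequality, we are led to the sums
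\[
\sum_{k_0,k_1}\ \sum_{\substack{k_1'\in\cK_{s_1}\\(k_1',k_1)=1}}\ \sum_{\substack{c\le C'\\(c,k_1k_1')=1}}\Big\|\sum_yw_{k_0k_1,y}\lambda_{k_1}(y)\overline\xi_{k_1'}(y)E_c(y)\Big\|^2,
\]
with $y$ confined to one sector. For fixed $k_0$ and $k_1$, the sum over $k_1'$ and $c$ is controlled by the norm $\cB_{s_1}(C',Q')$ of $\Lambda_{k_1}$ with the form $H'/k_1$, where
\[
Q'\asymp T/P_1\ll QP/P_1.
\]
Both $Q'$ and $V^2C'^2$ are at most $V^{j-1}$, so Lemma \ref{split}(a) applies. Summing over $k_0$, $k_1$ and the sectors, we obtain a contribution
\begin{align*}
&\preceq C\min\Big(\frac{P_1C}T,\frac1{C'}\Big)\big(Q'+P_1VC'(VC'+Q'^{1/2})\big)\\
&\ll C^2+CP_1V\big(VC_0+(QP/P_1)^{1/2}\big)\ll C^2.
\end{align*}
There are $\preceq1$ choices of $s_1$, $T$ and $C'$, and the lemma follows.
\end{proof}

\section{Proof of Lemma \ref{stepB}}

Here we use the Poisson summation formula, in the following form. We keep the notation \eqref{kk}.

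\begin{lemma}\label{poisson}
There is a function $\gamma$ on $\Lambda$, supported on $\Lambda_\ell$, with $|\gamma|\le1$ and $\gamma(rh)=\overline\xi(r)\gamma(h)$ for $r\in\mz$, such that
\[
\sum_{y\in L}\xi(y)\exp\Big(-\frac{\pi H(y)}Q\Big)=\frac{Q\,\xi(I)}{I\ell^{1/2}}\sum_{h\in L}\gamma(h)\exp\Big(-\frac{\pi QH(h)}{I^2\ell^2}\Big)
\]
for every subgroup $L\subset\Lambda$ of index $I$ coprime to $\ell$. If $\ell=1$, then $\gamma=1$.
\end{lemma}

\begin{proof}
Choose $v\in\Lambda$ and $v_L\in L$, both $\equiv1\bmod\pi_\ell$. Then $L$ is the union of the cosets $av_L+L_\ell$ for $a\bmod\ell$, where $L_\ell=L\cap\Lambda_\ell$, and $\xi$ equals $\xi(a)$ on such a coset. We use the pairing $e(\det(y,h))$ and the measure for which $\Lambda$ has covolume $1$. The dual of $L_\ell$ is then $(I\ell)^{-1}L_\ell$, and the Fourier transform of $\exp(-\pi H/Q)$ is $Q\exp(-\pi QH)$. So the left-hand side equals
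\[
\frac Q{I\ell}\sum_{h\in L_\ell}\exp\Big(-\frac{\pi QH(h)}{I^2\ell^2}\Big)\sum_{a\bmod\ell}\xi(a)\,e\Big(\frac{a\det(v_L,h)}{I\ell}\Big).
\]
Now $\det(v_L,h)$ is divisible by $I$ and congruent to $\det(v,h)$ modulo $\ell$. The sum over $a$ is therefore $\tau(\xi)\xi(I)\overline\xi(\det(v,h))$. We take $\gamma(h)=\ell^{-1/2}\tau(\xi)\overline\xi(\det(v,h))$ for $h\in\Lambda_\ell$.
\end{proof}

Summing over the multiples of a primitive vector will produce the sums
\[
\Theta_{u,u'}(\xi,x)=\sum_{\substack{r\ge1\\(r,uu')=1}}\xi(r)\exp(-\pi r^2/x^2).
\]
By M\"obius and Mellin inversion, for any $0<\sigma<1$,
\begin{equation}\label{theta}
\begin{split}
\Theta_{u,u'}(\xi,x)&=\one_{\ell=1}\frac{\varphi(uu')}{2uu'}\,x\\
&\quad+\sum_{b\mid u,\ b'\mid u'}\frac{\mu(b)\mu(b')\xi([b,b'])}{4\pi i}\int_{(\sigma)}\pi^{-z/2}\Gamma\Big(\frac z2\Big)L(z,\xi)\Big(\frac x{[b,b']}\Big)^z\dif z.
\end{split}
\end{equation}
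We call the two parts the main term and the remainder. Each integral is independent of $\sigma$. If $B/2<\max(b,b')\le B$ and $B,x,x^{-1}\le X^{O(1)}$, then \eqref{convex} gives
\begin{equation}\label{twolines}
\frac{L(z,\xi)}{1+|z|}\Big(\frac x{[b,b']}\Big)^z\preceq\begin{cases}\ell^{1/2},&\sigma=\eps,\\ x/B,&\sigma=1-\eps.\end{cases}
\end{equation}

\begin{proof}[Proof of Lemma \ref{stepB}]
Increasing $C$, we may assume that $Q^{1/2}=VCP$. Put $Y=ZC^2/V^2$, so that $V^2Y=ZC^2\le V^{j-3/2}$. By Lemma \ref{random}(a) applied to \eqref{defB}, we may assume that every $c$ which occurs is coprime to every $k$ which occurs. We then bound the left-hand side of \eqref{dualB}. Write
\[
F_k(y)=\sum_cf_{k,c}(y),\qquad\|f_k\|^2=\sum_c\|f_{k,c}\|^2,
\]
and suppose that $\sum_k\|f_k\|^2=1$.

By Cauchy's inequality and Lemma \ref{split}(b), with no twist and $B=1$, the terms with $H(y)\le Y$ contribute $\preceq PC^2\le Q$. In the remaining terms we insert the weight $\exp(-\pi H(y)/Q)$, and we extend the sum to all positive multiples of all primitive vectors with $H>Y$. By Lemma \ref{random}(b) and \eqref{homog}, these terms are $\ll\sum_{k,k'}(S_1-S_2)$, where
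\begin{align*}
S_1&=\sum_{y\in\Lambda,\ y\ne0}\xi(y)F_k(y)\overline{F_{k'}(y)}\exp(-\pi H(y)/Q),\\
S_2&=\sumflat_{H(y)\le Y}\xi(y)\sum_{c,c'}f_{k,c}(y)\overline{f_{k',c'}(y)}\,\Theta_{c,c'}\big(\xi,\sqrt{Q/H(y)}\big).
\end{align*}
Since $\xi(0)=\one_{k=k'}$ and $F_k(0)=f_{k,1}(0)$, including $y=0$ in $S_1$ changes the total by at most $1$.

We expand $f_{k,c}(y)\overline{f_{k',c'}(y)}$ as a sum over $L\in\PP_c$ and $L'\in\PP_{c'}$ with $y\in L\cap L'$, and apply Lemma \ref{poisson} to $L\cap L'$. Its index is $I=cc'/g$, where $g=[\Lambda:L+L']$. An integer $G$ divides $g$ exactly when $L$ and $L'$ lie in a common $\Omega\in\PP_G$, and $\Omega$ is then unique. Hence for any function $\Phi$,
\begin{equation}\label{mobius}
\Phi(g)=\sum_{G}\ \sum_{\substack{\Omega\in\PP_G\\L,L'\subset\Omega}}\ \sum_{d\mid G}\mu(G/d)\Phi(d).
\end{equation}

The frequency $h=0$ occurs only for $k=k'$, with the coefficient $Qg/(cc')$. The sum of $f_{k,c}(L)$ over $L\subset\Omega$ vanishes unless $c=G$. So by \eqref{mobius}, this frequency contributes
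\[
Q\sum_{k,c}\frac{\varphi(c)\psi(c)}{c^2}\|f_{k,c}\|^2\le Q.
\]

For each $h\ne0$ we apply \eqref{mobius} to the dependence of the summand on $I$. We write $c=Gu$ and $c'=Gu'$, and express $h$ as a positive multiple of a primitive vector of $\Omega$. By Lemma \ref{restrict} and \eqref{homog}, the non-zero frequencies in $S_1$ give
\begin{equation}\label{S3}
\sum_G\sum_{d\mid G}\mu\Big(\frac Gd\Big)\sum_{\Omega\in\PP_G}\ \sumflat_{h\in\Omega}\gamma(h)\sum_{u,u'}\frac{Q\,\xi(I)}{I\ell^{1/2}}f_{k,Gu}^\Omega(h)\overline{f_{k',Gu'}^\Omega(h)}\,\Theta_{u,u'}(\overline\xi,x),
\end{equation}
where $h$ is primitive in $\Omega$, the form $H$ is still that of $\Lambda$, and now
\[
I=G^2uu'/d,\qquad x=I\ell\,(QH(h))^{-1/2}.
\]
We have $Guu'\le I\le C^2$ and $\ell\ll P^2$, whence $x^{-2}\gg ZH(h)/(Y\ell)$. The terms with $H(h)>Y\ell$ therefore contribute $O(1)$ in total, and we discard them.

Insert \eqref{theta} into \eqref{S3}. The main term occurs only for $\ell=1$, and then $Qx/I=\sqrt{Q/H(h)}$ does not depend on $d$. So the sum over $d$ removes it unless $G=1$. For $G=1$ it is exactly the main term of $S_2$. Thus the main terms cancel, and it remains to estimate the two remainders.

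In the remainder of $S_2$, restrict to $N/2<H(y)\le N$, where $N\le Y$, and to $B/2<\max(b,b')\le B$. By \eqref{twolines}, Cauchy's inequality and Lemma \ref{split}(b) with no twist, this part is
\[
\preceq\min\Big(P,\frac1B\sqrt{\frac QN}\Big)(C^2+V^2BN)\|f_k\|\|f_{k'}\|\le\big(PC^2+V^2\sqrt{QY}\big)\|f_k\|\|f_{k'}\|.
\]
The factor in parentheses is $\preceq Q/P$, so the sum over $k,k'$ is $\preceq Q$.

In the remainder of \eqref{S3}, fix $s_1,k_0,G,d$ and $\Omega$, and restrict to the ranges
\[
\frac U2<u\le U,\quad\frac{U'}2<u'\le U',\quad\frac N2<\frac{H(h)}{GP_1^2}\le N,\quad\frac B2<\max(b,b')\le B.
\]
Here $1\le U,U'\le C/G$ and $N\ll Y/G$. By \eqref{twolines}, for a suitable choice of $\sigma$, the factor $QI^{-1}\ell^{-1/2}L(z,\overline\xi)(x/[b,b'])^z$ is $\preceq(1+|z|)\Xi$, where
\[
\Xi=\min\Big(\frac Q{GUU'},\ \frac1B\sqrt{\frac Q{GN}}\Big).
\]
This factor depends on $u,u'$ only through $(uu')^{z-1}$, and $\xi(I)$ depends on them only through $\xi(u)\xi(u')$. For fixed $z$, we therefore have to bound $\Xi$ times
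\begin{equation}\label{coupled}
\sum_{\substack{k_1,k_1'\\(k_1,k_1')=1}}\ \sumflat_{\substack{h\in\Omega,\ \pi_{k_1}\pi_{k_1'}\mid h\\H(h)\le GNP_1^2}}\ \sum_{b\le B}\Big|\sum_{b\mid u}\overline\xi_{k_1'}(u)g_{k_1,u}(h)\Big|\sum_{b'\le B}\Big|\sum_{b'\mid u'}\overline\xi_{k_1}(u')g'_{k_1',u'}(h)\Big|,
\end{equation}
where
\[
g_{k_1,u}=\xi_{k_1}(u)(u/U)^{z-1}f^\Omega_{k_0k_1,Gu},\qquad g'_{k_1',u'}=\xi_{k_1'}(u')(u'/U')^{\bar z-1}f^\Omega_{k_0k_1',Gu'}.
\]

Apply Cauchy's inequality in $k_1,k_1'$ and $h$. In the first factor we fix $k_1$. The vector $h$ is primitive in $\Omega_{k_1}$, whose form $H/(Gk_1)$ is at most $NP_1$ at $h$. So the sum over $k_1'$ and $h$ is covered by Lemma \ref{split}(b) for $\Omega_{k_1}$, with $(s_1,U,N)$ in place of $(s,C,Q)$. The size condition holds because $U^2$ and $V^2N$ are $O(ZC^2)$. The second factor is treated in the same way after fixing $k_1'$. With $\nu=V(BN)^{1/2}$, the arithmetic-geometric mean inequality gives
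\[
\big((U+\nu)(U'+P_1\nu)\cdot(U'+\nu)(U+P_1\nu)\big)^{1/2}\le UU'+P_1\nu(U+U'+\nu).
\]
Hence \eqref{coupled} is
\[
\preceq\big(UU'+P_1\nu(U+U'+\nu)\big)\sum_{k_1,u}\|f^\Omega_{k_0k_1,Gu}\|^2.
\]
By Lemma \ref{restrict}, summing over $\Omega$ introduces a factor $\psi(G)\preceq G$. Moreover,
\[
G\,\Xi\,\big(UU'+P_1\nu(U+U'+\nu)\big)\le Q+(GQ)^{1/2}P_1V\big(U+U'+VN^{1/2}\big)\preceq Q+Q^{1/2}PVC=2Q.
\]
Thus the contribution of given $k_0$, $G$ and $d$ is $\preceq Q\sum_{k_0\mid k,\ G\mid c}\|f_{k,c}\|^2$. Summing over these variables with the divisor bound completes the proof.
\end{proof}

\section{The recursive estimate and the proof of Theorem \ref{thm1}}

\begin{lemma}\label{all}
The statements $(\mathrm A_j)$ and $(\mathrm B_j)$ hold for every $j\ge0$.
\end{lemma}

\begin{proof}
The statement $(\mathrm B_0)$ is vacuous. In $(\mathrm A_0)$ we have $C=1$ and $QP<1$. By \eqref{hadamard} at most two vectors $y$ occur, each with $O(1)$ values of $k$, so $\cA_s(1,Q)\ll1$. Lemmas \ref{stepA} and \ref{stepB} now give the result by induction.
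\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $X=QM$ is large. Take $\Lambda=\mz[i]$ and $H=\cN$. Let $m$ be odd and square-free. The symbol $\leg ym_4$ is unchanged when $y$ is multiplied by a rational integer coprime to $m$, so it defines a function $\theta_m$ on $\PP_m$ with $\|\theta_m\|\le1$. This function is the product of the $\theta_p$ with $p\mid m$. Each $\theta_p$ has mean zero, since it comes from a non-principal character of $(\mz[i]/p)^\times$. Hence $\theta_m\in\cH_m$.

Let $S$ be the part of the left-hand side of \eqref{main1} in which $n$ is primitive. Each $m$ and each $\cN(n)$ has at most $r=\lfloor1/\beta\rfloor$ prime factors in $\cP$. Divide $\cP$ into $2r+1$ classes of nearly equal size, and sort the $m$ and the $n$ according to the classes that contain these prime factors. This splits $S$ into $O(1)$ sums. We may therefore assume that one class contains no prime factor of any $m$ or any $\cN(n)$ that occurs.

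Let $s$ be the largest integer with $P=Z^s\le\max(1,MQ^{-1/2})$. Let $\cK$ be the set of products of $s$ distinct primes from that class, so that $|\cK|\gg P(\log X)^{-s}$. For $k\in\cK$ the vector $n\pi_k$ is primitive and has norm at most $2^sQP$. Since $\xi_k$ is even, \eqref{recip2} gives
\[
\leg nm_4=\overline\xi_k(m)\,\theta_m(n\pi_k).
\]
Summing over $k\in\cK$ and using \eqref{dualA} with $f_m=a_m\theta_m$, we get
\[
|\cK|\,S=\sum_{k\in\cK}\sum_n\Big|\sum_m\overline\xi_k(m)a_m\theta_m(n\pi_k)\Big|^2\le\cA_s(M,2^sQ)\sum_m|a_m|^2.
\]
Apply $(\mathrm A_j)$ with $C^2=M^2+2^sV^2QP^2$ and $j=\lceil5/\alpha\rceil$. This gives
\[
S\preceq\Big(\frac{M^2}P+V^2QP\Big)\sum_m|a_m|^2\preceq V^2\big(Q+Q^{1/2}M\big)\sum_m|a_m|^2.
\]
The power of $Z$ hidden here depends only on $\alpha$. Choosing first $\alpha$ and then $\beta$ small in terms of $\eps$, we obtain \eqref{main1} for primitive $n$.

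A general $n\ne0$ is $dn_1$ with $d\ge1$ and $n_1$ primitive, and $\leg nm_4=\one_{(d,m)=1}\leg{n_1}m_4$. We apply the primitive case for each $d\le Q^{1/2}$. Since
\[
\sum_{d\le Q^{1/2}}\Big(\frac Q{d^2}+\frac{Q^{1/2}M}d\Big)\ll Q+Q^{1/2}M\log2Q,
\]
the theorem follows.
\end{proof}

\section{The quartic large sieve for Dirichlet characters}

\subsection{Definition of the norms}
Let $C_1(M,Q)$ be the least constant such that
\[
\sumstar_{m\le M}\Big|\sumprime_{\cN(n)\le Q}w_n\chi_n(m)\Big|^2\le C_1(M,Q)\sum_n|w_n|^2
\]
for all $w_n$. Define $C_2(M,Q)$ in the same way, with $m$ running over all positive integers up to $M$. There are $O(1)$ choices for the character $\chi^{(2)}$ of Section \ref{sec:chars}, so by duality
\begin{equation}\label{BC}
B(Q,M)\ll C_1(M,Q).
\end{equation}
Write a square-free $m$ as $m_1$ or $2m_1$ with $m_1$ odd, and separate the two classes of $m_1$ modulo $4$. By \eqref{recip2}, in each of the four cases $\chi_n(m)$ equals $\leg n{m_1}_4$ times a root of unity depending only on $n$. So Theorem \ref{thm1} gives
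\begin{equation}\label{first}
C_1(M,Q)\ll(QM)^\eps\big(Q+Q^{1/2}M\big).
\end{equation}

\subsection{Estimating $C_2$}
The next bound is the one behind the first term of \eqref{old2}, and it is due to Gao and Zhao \cite{GZ2}. We include its proof, which follows \cite{BY,GZ1}, because it is essential for us that $m$ is unrestricted.

\begin{lemma}\label{C2}
We have $C_2(M,Q)\ll(QM)^\eps(M+Q^{3/2})$.
\end{lemma}

\begin{proof}
We may assume that $\chi_n(-1)$ is constant on the support of $w$. Insert the weight $\exp(-\pi m^2/M^2)$, sum over all $m\in\mz$ and expand the square. The terms $n_1=n_2$ contribute $O(M\sum|w_n|^2)$.

For $n_1\ne n_2$, write $n_1=\Delta\delta a$ and $n_2=\Delta\bar\delta\bar b$, where $\Delta,\delta,a,b$ are primary with pairwise coprime norms. Then $\chi_{n_1}\overline\chi_{n_2}(m)=\one_{(m,\cN(\Delta))=1}\,\chi(m)$, where $\chi=\chi_a\chi_b\chi_\delta^2$ is even and primitive modulo $q=\cN(ab\delta)>1$. By M\"obius inversion, Poisson summation and Mellin inversion, the sum over $m$ equals
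\[
\sum_{d\mid\cN(\Delta)}\mu(d)\chi(d)\tau(\chi)\sum_{h\ge1}\overline\chi(h)\,\frac1{2\pi i}\int_{(1+\eps)}\pi^{-z/2}\Gamma\Big(\frac z2\Big)\Big(\frac{dq}M\Big)^{z-1}h^{-z}\dif z.
\]
Here $|\tau(\chi)|=q^{1/2}\le Q$, and
\[
\tau(\chi)=\tau(\chi_a)\tau(\chi_b)\tau(\chi_\delta^2)\,\chi_a(\cN(b\delta))\,\chi_b(\cN(a\delta))\,\chi_\delta^2(\cN(ab)).
\]
The only factor in which $a$ and $b$ do not separate is $\chi_a(\cN(b))\chi_b(\cN(a))$, and by \eqref{recip} it equals $\leg ab_4^2$. This symbol enforces $(a,b)=1$. The remaining joint condition is $(a,\bar b)=1$, which we detect with the M\"obius function of a common divisor $g$ of $a$ and $\bar b$. For fixed $\Delta,\delta,g,d,h$ and $z$, Cauchy's inequality and \eqref{Ono} bound the sum over $a$ and $b$ by
\[
\ll\frac{|\Gamma(z/2)|}{h^{1+\eps}}\,Q^{3/2+O(\eps)}\Big(\sum_{\Delta\delta g\mid n}|w_n|^2+\sum_{\Delta\bar\delta g\mid n}|w_n|^2\Big).
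\]
The sum over $h$ and the integral converge, and the divisor bound handles $\Delta,\delta,g$ and $d$.
\end{proof}

\subsection{Comparison of the norms}
The sum defining $C_2$ contains many copies of the sum defining $C_1$, because our characters are trivial on fourth powers.

\begin{lemma}\label{fourth}
If $R\ge(2QM)^\eps$, then
\[
C_1(M,Q)\ll_\eps\frac{\log2R}R\,C_2(16MR^4,Q).
\]
\end{lemma}

\begin{proof}
The claim is trivial for $R\ll_\eps1$, so let $R$ be large. Each $\cN(n)\le Q$ has fewer than $1/\eps$ prime factors in $(R,2R]$. Divide the primes in this interval into $\lceil1/\eps\rceil$ classes of nearly equal size. After splitting the $n$ into as many sets, we may assume that one class contains no prime factor of any $\cN(n)$ that occurs. For the $\gg_\eps R/\log R$ primes $r$ in this class we have $\chi_n(mr^4)=\chi_n(m)$. The integers $mr^4$, with $m\le M$ square-free, are distinct and at most $16MR^4$. Summing over $r$ proves the lemma.
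\end{proof}

\section{Completion of the proof of Theorem \ref{thm2}}

Take $R=(2QM)^\eps\max(1,Q^{3/8}M^{-1/4})$. Lemmas \ref{C2} and \ref{fourth} give
\[
C_1(M,Q)\ll(QM)^{O(\eps)}\Big(MR^3+\frac{Q^{3/2}}R\Big)\ll(QM)^{O(\eps)}\big(M+Q^{9/8}M^{1/4}\big).
\]
Together with \eqref{BC} and \eqref{first}, this proves Theorem \ref{thm2}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Write the characters as $\chi^{(2)}\chi_n\leg\cdot d$, as in Section \ref{sec:chars}. Fix $\chi^{(2)}$ and a range $D\le d<2D$, so that $\cN(n)\le Q/D$. Applying \eqref{first} for each $d$ gives the constant $(QM)^\eps(Q+(QD)^{1/2}M)$. Applying \eqref{HB} for each $n$, after separating odd and even $m$, gives $(QM)^\eps(Q+QM/D)$. We use the first bound for $D\le Q^{1/3}$ and the second otherwise.
\end{proof}

Written out range by range, Theorem \ref{thm2} reads
\[
B(Q,M)\ll(QM)^\eps\cdot\begin{cases}
M&\text{if }Q\le M^{2/3},\\
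Q^{9/8}M^{1/4}&\text{if }M^{2/3}<Q\le M^{6/5},\\
Q^{1/2}M&\text{if }M^{6/5}<Q\le M^2,\\
Q&\text{if }M^2<Q.
\end{cases}
\]
For $Q=M^\vartheta$, this saves a power of $M$ over both \eqref{old1} and \eqref{old2} when $2/3<\vartheta<6/5$ or $4/3<\vartheta<17/7$. For other $\vartheta$ it agrees with the better of the two. The table lists the exponent of $M$ in each bound at a few points.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l||c|c|c|c|}
\hline
$\vartheta$ & $1$ & $3/2$ & $2$ & $9/4$\\
\hline
Bound \eqref{old1} & $3/2$ & $2$ & $17/7$ & $17/7$\\
Bound \eqref{old2} & $3/2$ & $15/8$ & $7/3$ & $29/12$\\
Theorem \ref{thm2} & $11/8$ & $7/4$ & $2$ & $9/4$\\
Expected & $1$ & $3/2$ & $2$ & $9/4$\\
\hline
\end{tabular}
\end{center}

\end{document}
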